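\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On isometric copies of complemented subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Randrianantoanina's theorem that, for
$1\le p<\infty$, complementation in $L_p$ is an isometric invariant exactly
when $p\ne4,6,\dots$. The counterexamples for all the exceptional exponents
come from one explicit finite construction. Their isometry is the fact that
a $k$-fold difference annihilates polynomials of degree less than $k$.
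\end{abstract}
\maketitle

\section{Introduction}

Rosenthal \cite{R70} showed that a complemented subspace of $L_p=L_p[0,1]$,
$p>2$, may be isomorphic to an uncomplemented one. For isometries the answer
depends on $p$, and it was given by Randrianantoanina \cite{Ra}. If
$1\le p<\infty$ and $p\neq4,6,\dots$, then every isometric copy in $L_p$ of a
$K$-complemented subspace is $K$-complemented. If $p=4,6,\dots$, then some
complemented subspace of $L_p$ has an uncomplemented isometric copy. An
application to the homogeneity of $L_p$ appears in \cite[Section~2]{FLMT}.

We prove both statements (Corollary~\ref{stable} and Theorem~\ref{main}). The
first rests, as in \cite{Ra}, on the work of Plotkin and Rudin. We include the
whole argument, but claim no novelty for it.

Our contribution is the proof of the second statement, which occupies most of
\cite{Ra}. There the case $p=4$ is treated separately. For $p\ge6$ the moments
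of two sequences of independent variables are matched by means of Jacobian
estimates and the preimage theorem, and Rosenthal's structure theory of the
space $X_p$ is then invoked. We know of no other proof, and the matching step
in the arXiv version of \cite{Ra} contains an error (see Remark~\ref{gap}).

Here there are no equations to solve. For $p=2k$ we write down operators
$T_S$, $S\subset\{1,\dots,k\}$, from one finite-dimensional space into
$L_p$-spaces, such that
\[
\sum_S(-1)^{k-|S|}\|T_Sx\|_p^p=0 .
\]
The positive terms and the negative terms define two isometric spaces. The
first is well complemented, because the term $S=\{1,\dots,k\}$ dominates the
others. The second is badly complemented, because each of its terms is
negligible on some vector. The deepest tool used is the Riesz--Thorin theorem.

Several ingredients are borrowed. The idea of getting the isometry from
equality of moments is that of \cite{Ra}. Three-valued random variables and
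uncomplemented diagonals of direct sums come from \cite{R70}. Tensor products
of Rosenthal's projections were used by Schechtman \cite{S75}, and complemented
subspaces indexed by trees by Bourgain, Rosenthal and Schechtman \cite{BRS}.
Averaging a projection over a group is a standard method (see \cite{Ru62}), and
splitting subsets by parity is Prouhet's classical device for producing equal
sums of powers.

All subspaces are closed, and $K$-complemented means being the range of a
projection of norm at most $K$. Scalars are real or complex in
Section~\ref{noneven}. They are real in Section~\ref{example}, and
Remark~\ref{complex} transfers the example to the complex case.

\section{Stability when $p$ is not an even integer}\label{noneven}

We need the following form of the extension theorem of Plotkin \cite{P74} and
Rudin \cite{Ru76} (cf.\ also \cite{H81,L78}). The proof follows the usual
Fourier transform approach, surveyed in \cite{KK}.

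\begin{theorem}\label{ext}
Suppose that $1\le p<\infty$ is not an even integer and $Y$ is a subspace of
$L_p$. Every linear isometry $J:Y\to L_p$ extends to a linear contraction
$\widetilde J:L_p\to L_p$.
\end{theorem}

\begin{proof}
Let $(y_j)$ be dense in the unit ball of $Y$. Put $u=\sum2^{-j}t_jy_j$ and
$v=Ju$, where the $t_j$ are chosen independently and uniformly in $[0,1]$. By
Fubini's theorem, for almost every choice the support of $u$ contains those of
all $y_j$, and the support of $v$ contains those of all $Jy_j$, up to null sets.
Fix such a choice. Let $d\mu=|u|^pdt$, $d\nu=|v|^pdt$, $\varphi_j=y_j/u$ and
$\psi_j=Jy_j/v$. Since $J$ is an isometry,
\begin{equation}\label{pot}
\int\Big|z-\sum a_j\varphi_j\Big|^pd\mu=\int\Big|z-\sum a_j\psi_j\Big|^pd\nu
\end{equation}
for all scalars $z$ and all finitely supported sequences $(a_j)$.

Fix $(a_j)$, and let $\sigma$ be the $\mu$-distribution of $\sum a_j\varphi_j$
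minus the $\nu$-distribution of $\sum a_j\psi_j$. This is a finite signed
measure with finite $p$-th moment on the scalar field $\R^d$, $d=1$ or $2$, and
\eqref{pot} says that $|\cdot|^p*\sigma=0$. Away from the origin, the Fourier
transform of $|\cdot|^p$ is $c|\xi|^{-d-p}$, where
$c=2^{p+d}\pi^{d/2}\,\Gamma(\frac{p+d}2)/\Gamma(-\frac p2)$
\cite[Chapter~II]{GS}. Here $c\ne0$, since $p$ is not even. Hence every $h$ with
$\widehat h\in C_c^\infty(\R^d\setminus\{0\})$ equals $w*|\cdot|^p$ for some
Schwartz function $w$, and so $h*\sigma=0$. Thus $\widehat\sigma$ vanishes off
the origin, and by continuity $\sigma=0$. By the Cram\'er--Wold theorem, the
sequences $\varphi=(\varphi_j)$ and $\psi=(\psi_j)$ have the same distribution.

For $F\in L_p$, write the conditional expectation $\E_\mu(F/u\mid\varphi)$ as
$H(\varphi)$ with $H$ Borel, and set $\widetilde JF=vH(\psi)$. Equality of the
distributions shows that $\widetilde J$ is a well-defined linear map and that
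\[
\|\widetilde JF\|_p=\|H(\varphi)\|_{L_p(\mu)}\le\|F/u\|_{L_p(\mu)}\le\|F\|_p .
\]
Finally, $\widetilde Jy_j=v\psi_j=Jy_j$ for all $j$.
\end{proof}

\begin{cor}[\cite{Ra}]\label{stable}
Let $1\le p<\infty$, $p\ne4,6,\dots$. If one of two isometric subspaces $X,Y$
of $L_p$ is $K$-complemented, then so is the other.
\end{cor}

\begin{proof}
For $p=2$ use the orthogonal projection. Otherwise, let $J$ be an isometry of
$Y$ onto $X$ and $P$ a projection onto $X$. Then $J^{-1}P\widetilde J$ is a
projection onto $Y$ of norm at most $\|P\|$.
\end{proof}

\section{Example}\label{example}

From now on $p=2k$ with $k\ge2$ an integer, and $[k]=\{1,\dots,k\}$. For each
small $\e$ we construct isometric finite-dimensional spaces $V_\e$ and $U_\e$.
We then estimate the projections onto each of them, and finally take
$\ell_p$-sums.

Let $G=\mathbb Z/n\mathbb Z$, where $n$ will be chosen later. Consider the tree
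whose nodes at level $l$ are the elements of $G^l$, $0\le l\le k$. Its set of
leaves is $I=G^k$. We write $v|l$ for the first $l$ coordinates of a leaf $v$,
and $u^-$ for the parent of a node $u$.

Let $0<\la_1\le\dots\le\la_k\le\la_{k+1}=1$. To the nodes $u\in G^l$,
$l\in[k]$, attach independent symmetric $\{-1,0,1\}$-valued random variables
$g_u$ with $\E|g_u|=\la_l/\la_{l+1}$. We realize them as the coordinates of a
finite product probability space $\Omega_\la$. Define
$T_\la:\R^I\to L_p(\Omega_\la)$ by
\[
T_\la x=\la_1^{-1/p}\sum_{v\in I}x_vf_v,\qquad f_v=g_{v|1}\,g_{v|2}\cdots g_{v|k}.
\]
The $f_v$ are nonzero and orthogonal, so $T_\la$ is injective.

\begin{lem}\label{moments}
The quantity $\|T_\la x\|_p^p$ has the following properties.
\begin{enumerate}
\item[(a)] For fixed $x$, it is a polynomial in $\la_1,\dots,\la_k$ of total
degree at most $k-1$, with nonnegative coefficients.
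\item[(b)] It is invariant under changes of sign of the coordinates of $x$,
and under translations of the group $I$.
\item[(c)] If $x=\chi_l$ is the indicator of the $l$-th coordinate axis of
$G^k$, it equals $\sum_{r=1}^kb_r\binom nr\la_l^{r-1}$, where $b_r>0$ depends
only on $r$ and $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $(v^1,\dots,v^p)\in I^p$ \emph{even} if each leaf occurs in it an even
number of times. Let $N_l$ be the number of distinct nodes among
$v^1|l,\dots,v^p|l$. The expectation $\E f_{v^1}\cdots f_{v^p}$ is
$\prod_{l=1}^k(\la_l/\la_{l+1})^{N_l}$ for an even tuple, and $0$ otherwise.
Since $N_0=1$, this gives
\begin{equation}\label{formula}
\|T_\la x\|_p^p=\sum_{(v^1,\dots,v^p)\text{ even}}
x_{v^1}\cdots x_{v^p}\prod_{l=1}^k\la_l^{N_l-N_{l-1}} .
\end{equation}
For an even tuple, $x_{v^1}\cdots x_{v^p}=|x_{v^1}\cdots x_{v^p}|$ and
$1=N_0\le N_1\le\dots\le N_k\le k$. Translations preserve every $N_l$. This
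proves (a) and (b). If the tuple consists of $r$ distinct points of the $l$-th
axis, then $N_j=1$ for $j<l$ and $N_j=r$ for $j\ge l$. This proves (c), with
$b_r$ the number of even tuples whose set of entries is a given $r$-element set.
\end{proof}

Fix $0<\e\le1/2$. For $S\subset[k]$ put
\[
\la_l(S)=\e^{k+1}+\sum_{j\in S,\ j\le l}\e^{k+1-j},\qquad l\in[k].
\]
These numbers lie in $(0,1)$ and are nondecreasing in $l$ and in $S$. Write
$T_S$ and $\Omega_S$ for $T_{\la(S)}$ and $\Omega_{\la(S)}$, and let
$T=T_{[k]}$. By Lemma~\ref{moments}(a),
\begin{equation}\label{dominate}
\|T_Sx\|_p\le\|Tx\|_p\qquad\text{for all $S$ and $x$.}
\end{equation}
If $l\notin S$, then $\la_l(S)\le\sum_{j=0}^{l-1}\e^{k+1-j}\le\e\la_l([k])$. By
Lemma~\ref{moments}(c), the ratio $\|T_S\chi_l\|_p^p/\|T\chi_l\|_p^p$ then tends
to $(\la_l(S)/\la_l([k]))^{k-1}\le\e$ as $n\to\infty$. (Here we use $k\ge2$.)
We fix $n$ so large that
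\begin{equation}\label{small}
\|T_S\chi_l\|_p^p\le2\e\|T\chi_l\|_p^p\qquad\text{whenever }l\in[k]\setminus S.
\end{equation}

Let $\calE$ and $\calO$ consist of the sets $S\subset[k]$ with $k-|S|$ even and
odd, respectively. Each family has $2^{k-1}$ members, and $[k]\in\calE$. Define
\[
Ax=(T_Sx)_{S\in\calE}\in\Big(\bigoplus_{S\in\calE}L_p(\Omega_S)\Big)_p,\qquad
Bx=(T_Sx)_{S\in\calO}\in\Big(\bigoplus_{S\in\calO}L_p(\Omega_S)\Big)_p .
\]
Let $V_\e$ and $U_\e$ be the ranges of $A$ and $B$, regarded as subspaces of
these two sums.

\begin{cor}\label{iso}
We have $\|Ax\|=\|Bx\|$ for all $x\in\R^I$. In particular $V_\e$ is isometric
to $U_\e$.
\end{cor}

\begin{proof}
Each $\la_l(S)$ is an affine function of the $k$ variables
$s_j=\mathbf 1_S(j)$. By Lemma~\ref{moments}(a), $\|T_Sx\|_p^p$ is therefore a
polynomial in $s_1,\dots,s_k$ of degree less than $k$. Each of its monomials
omits a variable, and so has alternating sum zero over $\{0,1\}^k$.
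\end{proof}

To project onto $V_\e$ we use a special case of \cite[Theorem~4]{R70}, which
has a quick proof because $p$ is even.

\begin{lem}\label{ros}
Let $g_1,\dots,g_N$ be independent symmetric $\{-1,0,1\}$-valued random
variables with $\E|g_i|=\alpha>0$. The orthogonal projection onto their span
has norm at most $p$ on $L_p$.
\end{lem}

\begin{proof}
The projection sends $F$ to $\sum c_ig_i$, where $c_i=\alpha^{-1}\E Fg_i$. We
have $\sum\alpha|c_i|^2\le\|F\|_2^2$ and $\max|c_i|\le\|F\|_\infty$, also for
complex $F$. By the Riesz--Thorin theorem,
$\sum\alpha|c_i|^r\le\|F\|_r^r\le\|F\|_p^r$ for $2\le r\le p$. Now expand
$\E(\sum c_ig_i)^p$ and group the terms according to which indices coincide.
Only partitions $\Pi$ of $\{1,\dots,p\}$ into blocks of even size contribute,
and all their terms are nonnegative. There are at most $p^p$ partitions, so
\[
\E\Big(\sum_ic_ig_i\Big)^p\le\sum_\Pi\prod_{D\in\Pi}\sum_i\alpha|c_i|^{|D|}
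\le p^p\|F\|_p^p .\qedhere
\]
\end{proof}

\begin{lem}\label{good}
The space $V_\e$ is $2p^k$-complemented.
\end{lem}

\begin{proof}
The space $\Omega_{[k]}$ is a product of $k$ factors, one for each level of the
tree. Apply the projection of Lemma~\ref{ros} in each factor. By Fubini's
theorem we get a projection of norm at most $p^k$ onto
\[
W=\spn\{g_{u^1}\cdots g_{u^k}:u^1\in G^1,\dots,u^k\in G^k\}.
\]

Next, choose independent uniform signs $\theta_u$ at the nodes of levels
$1,\dots,k-1$, and put $\theta_u=1$ at the root and the leaves. The substitution
$g_u\mapsto\theta_u\theta_{u^-}g_u$ preserves the measure, and it multiplies
$g_{u^1}\cdots g_{u^k}$ by $\prod_{l=1}^{k-1}\theta_{u^l}\theta_{(u^{l+1})^-}$.
This factor has mean $1$ if each $u^l$ is the parent of $u^{l+1}$, and mean $0$
otherwise. So averaging over $\theta$ is a contractive projection of $W$ onto
$\spn\{f_v\}=T(\R^I)$.

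Composing, we obtain a projection $Q$ of $L_p(\Omega_{[k]})$ onto $T(\R^I)$ with
$\|Q\|\le p^k$. The map $(F_S)_{S\in\calE}\mapsto AT^{-1}QF_{[k]}$ is a
projection onto $V_\e$. By \eqref{dominate}, its norm is at most
$2^{(k-1)/p}p^k\le2p^k$.
\end{proof}

\begin{lem}\label{bad}
Every projection $P$ onto $U_\e$ satisfies $\|P\|\ge2^{1-k}(2\e)^{-1/p}$.
\end{lem}

\begin{proof}
Give $\R^I$ the norm $\|x\|=\|Bx\|$. By Corollary~\ref{iso},
$\|x\|\ge\|Tx\|_p$. For $S\in\calO$, let $R_S:L_p(\Omega_S)\to\R^I$ be the
restriction of $B^{-1}P$ to the summand $L_p(\Omega_S)$. Then $\|R_S\|\le\|P\|$,
and $\sum_{S\in\calO}R_ST_S$ is the identity. Taking traces, we find
$S\in\calO$ with
\[
a:=|I|^{-1}\tr(R_ST_S)\ge2^{1-k}.
\]

Let $\gamma$ run over the group of operators on $\R^I$ generated by the sign
changes and the translations. The average of $\gamma^{-1}R_ST_S\gamma$ is $a$
times the identity: the sign changes remove the off-diagonal entries, and the
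translations equalize the diagonal ones. By Lemma~\ref{moments}(b), each
$\gamma$ preserves both $\|x\|$ and $\|T_Sx\|_p$. Hence, for every $x$,
\[
2^{1-k}\|Tx\|_p\le\|ax\|\le\max_\gamma\|R_ST_S\gamma x\|\le\|P\|\,\|T_Sx\|_p .
\]
Since $S\ne[k]$, there is $l\in[k]\setminus S$. Take $x=\chi_l$ and apply
\eqref{small}.
\end{proof}

It remains to put the finite-dimensional pieces together.

\begin{theorem}\label{main}
For each $p=4,6,\dots$, the space $L_p$ has a complemented subspace $V$ and an
uncomplemented subspace $U$ which are isometric. The same is true of $\ell_p$.
\end{theorem}

\begin{proof}
Let $V=(\bigoplus_{j\ge2}V_{1/j})_p$ and $U=(\bigoplus_{j\ge2}U_{1/j})_p$. They
are isometric by Corollary~\ref{iso}. All our probability spaces are finite, so
in both cases the $\ell_p$-sum of the ambient spaces is isometric to $\ell_p$.
By Lemma~\ref{good}, $V$ is $2p^k$-complemented in $\ell_p$. A bounded
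projection onto $U$, compressed to the $j$-th summand, would give projections
onto the spaces $U_{1/j}$ with uniformly bounded norms. This contradicts
Lemma~\ref{bad}.

Finally, identify $\ell_p$ with the closed span in $L_p$ of the indicators of a
sequence of disjoint intervals. This span is $1$-complemented, so $V$ is
complemented in $L_p$. A projection of $L_p$ onto $U$ would restrict to a
projection of $\ell_p$ onto $U$, so $U$ is not.
\end{proof}

\begin{rem}\label{complex}
The spaces $V+iV$ and $U+iU$ prove Theorem~\ref{main} for complex scalars. They
are isometric because, for real functions $f,g$ and a constant $c_p$,
\[
\|f+ig\|_p^p=c_p\int_0^{2\pi}\|f\cos t+g\sin t\|_p^p\,dt .
\]
The projection onto $V$ complexifies. A bounded projection $P$ onto $U+iU$
would give the bounded projection $f\mapsto\operatorname{Re}Pf$ onto $U$.
\end{rem}

\begin{rem}\label{gap}
The construction for $p\ge6$ in the arXiv version of \cite{Ra} does not work as
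written. Proposition~9 there asks for variables $f_j$ whose $p$-norm is
independent of $j$, while its conditions force
$\|f_j\|_p^p\ge j^p\nu_j>\delta j^2/2$ with $\delta>0$ fixed. A different choice
of the $\nu_j$ cannot help. The complemented space there is spanned by bounded,
independent, identically distributed symmetric variables, so it is isomorphic to
$\ell_2$, and for $p>2$ every subspace of $L_p$ isomorphic to $\ell_2$ is
complemented \cite{KP}. This objection does not concern the separate argument
for $p=4$, and we have not examined the journal version. Theorem~\ref{main}
shows that the statement itself holds for every even $p\ge4$.
\end{rem}

\end{document}
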